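\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ver}{\mathrm{Ver}}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}

\begin{document}

\title[A lower bound for tensor powers]{A simpler proof of the lower bound for tensor powers in symmetric tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an object of a symmetric tensor category of moderate growth in characteristic $p>0$. Let $d_n(V)$ count the indecomposable summands of $V^{\otimes n}$ of nonzero dimension, and suppose that $\delta=\lim d_n(V)^{1/n}$ is nonzero. Coulembier, Etingof and Ostrik bounded $\liminf d_n(V)/\delta^n$ from below in terms of $p$ and $\delta$. We give a simpler proof of their theorem, with better constants: for all $n$, the ratio $d_n(V)/\delta^n$ is at least $p^{-2(\delta-1)}$ if $p=2,3$, and at least $2^{-(p-2)\delta^2}$ if $p\ge 5$. The proof uses neither Lie theory in the Verlinde category nor Robinson's exponential versions of Jordan's theorem.
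\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Counting non-negligible summands}
Fix an algebraically closed field $\kk$ of characteristic $p>0$. Let $\C$ be a symmetric tensor category over $\kk$ in the sense of \cite{EGNO}. We assume that $\C$ has {\it moderate growth}: the lengths of the tensor powers of each object are exponentially bounded. For $V\in\C$, write $d_n(V)$ for the number of summands of nonzero categorical dimension in a decomposition of $V^{\otimes n}$ into indecomposables. Call $V$ {\it non-negligible} if $d_1(V)>0$, and in that case put
$$
\delta(V):=\lim_{n\to\infty}d_n(V)^{1/n},\qquad
c(V):=\liminf_{n\to\infty}\frac{d_n(V)}{\delta(V)^n},
$$
and $\lambda(V):=\log(c(V)^{-1})$.

\subsection{The main theorem}
For real $d\ge 1$ set
$$
K_p(d):=\begin{cases} p^{2(d-1)}, & p=2,3,\\ 2^{(p-2)d^2}, & p\ge 5.\end{cases}
$$

\begin{theorem}\label{main}
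If $V\in\C$ is non-negligible, then for all $n\ge 1$
$$
\frac{d_n(V)}{\delta(V)^n}\ge \frac{1}{K_p(\delta(V))}.
$$
In particular, $\lambda(V)\le \log K_p(\delta(V))$.
\end{theorem}

The main theorem of Coulembier, Etingof and Ostrik (\cite{CEO2}, Theorem 1.1) asserts that $\lambda(V)\le a_p\delta(V)$ for $p=2,3$, with $a_2=\frac43\log 3$ and $a_3=\frac13\log 3+\log 7$, and that for $p\ge 5$ there is $a_p>0$ with
$$
\lambda(V)\le a_p\delta(V)+\tfrac{\pi\log 2}{2}(p-2)\delta(V)^2.
$$
Theorem \ref{main} implies all of this, because $\log 4<a_2$, $\log 9<a_3$ and $1<\frac{\pi}{2}$. We do not address their conjecture that a linear bound holds for every $p$.

\subsection{The method and earlier work}
Like \cite{CEO2}, we pass to the semisimplification of $\C$, apply the fiber functor of \cite{CEO1} to the Verlinde category $\Ver_p$, and bound the Frobenius--Perron dimensions of the simple objects. In \cite{CEO2} the last step rests on two inputs. One is a structural description of connected linearly reductive group schemes in $\Ver_p$ through their Lie algebras. The other is Robinson's exponential bound for the index of an abelian normal subgroup in a finite linear group of order prime to $p$ (\cite{Ro1,Ro2}; the second paper uses the classification of finite simple groups). We avoid both.

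The first input is replaced by a comparison of two decompositions of the regular representation (Proposition \ref{reduction}), which reduces the problem to an ordinary group scheme. One of these decompositions is a weak form of the splitting that underlies the theory of Harish-Chandra pairs \cite{Ma,V}, and it has a proof of a few lines. Our passage of semisimplicity to the ordinary subgroup has an analogue for Lie algebras in \cite{EH}, Section 2.

To avoid the second input, we run the induction on the largest dimension of an irreducible representation, and never construct an abelian subgroup. For a primitive group this dimension is at most the {\it square root} of the index of the center, so very crude estimates of that index suffice. The division into permutation groups and primitive groups is classical, and is also the framework of \cite{Co,Ro1,Ro2}.

\subsection{Results used without proof}\label{inputs}
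Besides standard facts about representations, Hopf algebras and tensor categories, we use the following.

\begin{enumerate}
\item[(A)] A semisimple symmetric tensor category of moderate growth over $\kk$ admits a symmetric tensor functor to $\Ver_p$ (\cite{CEO1}, Theorem 1.1).

\item[(B)] An affine group scheme $G$ of finite type over $\kk$ is linearly reductive if and only if $G^0$ is diagonalizable and $|G/G^0|$ is prime to $p$ (Nagata's theorem; \cite{DG}, IV, \S3, 3.6). In particular, linear reductivity passes to closed subgroups and quotients. For $p>2$, a cosemisimple supercommutative Hopf superalgebra over $\kk$ is purely even (\cite{Ma}).

\item[(C)] A nonabelian finite simple group has even order (\cite{FT}). If its order is prime to $3$, it is a Suzuki group $Sz(q)$, $q=2^f$, with $f\ge 3$ odd (Thompson, Glauberman; see \cite{Gl,TW}). One has $|\Aut Sz(q)|=fq^2(q^2+1)(q-1)<q^6$ (\cite{Su}), and every nontrivial complex projective representation of $Sz(q)$ has degree at least $q$ (\cite{LS}).
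\end{enumerate}

The results in (C) are deep. They enter only for $p=2,3$, and only to list the possible minimal normal subgroups in Lemma \ref{prim}(ii). For $p\ge 5$ nothing about finite simple groups is needed.

\subsection{Organization of the paper}
Section 2 bounds the dimensions of irreducible representations of ordinary linearly reductive groups. Section 3 transfers this bound to tensor categories and proves Theorem \ref{main}.

\section{Linearly reductive groups}

\subsection{Permutation groups}
For $p=2$ the next argument is essentially the one of Goldberg and Moon for automorphism groups of tournaments \cite{GM}.

\begin{lemma}\label{perm}
Let $p\in\{2,3\}$, and let $P\subset S_m$ be a subgroup of order prime to $p$. Then
$$
|P|\le \varphi(m):=\frac{p^{2(m-1)}}{m^{p-1}}.
$$
\end{lemma}

\begin{proof}
We use induction on $m$. For $m\le 2$ we have $m!\le\varphi(m)$. If $P$ preserves a partition into two nonempty sets of sizes $a,b$, then
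$$
|P|\le\varphi(a)\varphi(b)=p^{-2}\left(\tfrac1a+\tfrac1b\right)^{p-1}\varphi(m)\le\varphi(m).
$$

So let $P$ be transitive and $m\ge 3$. Then $p\nmid m$, hence $n:=m-p+1\ge 2$. Choose distinct points $x_1,\dots,x_p$ in turn, taking $x_i$ in a largest orbit of the pointwise stabilizer of $x_1,\dots,x_{i-1}$ on the remaining points. The sizes of these orbits satisfy $m=m_1\ge\dots\ge m_p$, and the $P$-orbit of the tuple $(x_1,\dots,x_p)$ has $m_1\cdots m_p$ elements. The $p$ cyclic shifts of this tuple lie in different orbits, since an element taking one shift to another has order divisible by $p$. Therefore
$$
p\,m_1\cdots m_p\le m(m-1)\cdots(m-p+1).
$$
This gives $2m_2\le n$ if $p=2$, and $3m_3^2\le n(n+1)$ if $p=3$. In both cases $m_p\le 2n/3$ (for $p=3$, $n=2$, use that $m_3$ is an integer).

The pointwise stabilizer of $x_1,\dots,x_{p-1}$ has index at most $m^{p-1}$, and its orbits on the other $n$ points have size at most $2n/3$. Collect these orbits, largest first, until their union has at least $n/3$ points. This splits the $n$ points into two invariant sets of sizes $a,b\ge n/3$. Since $ab\ge 2n^2/9$ and $m/n\le (p+1)/2$, induction gives
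$$
\frac{|P|}{\varphi(m)}\le \frac{m^{p-1}\varphi(a)\varphi(b)}{\varphi(m)}
=\frac{1}{p^{2p}}\left(\frac{m^2}{ab}\right)^{p-1}
\le \frac{1}{p^{2p}}\left(\frac{9(p+1)^2}{8}\right)^{p-1}.
$$
The right hand side is $81/128$ for $p=2$ and $4/9$ for $p=3$.
\end{proof}

\subsection{Primitive linear groups}
A finite subgroup $\Gamma\subset GL_d(\mathbb C)$ is {\it primitive} if $\mathbb C^d$ is irreducible and is not induced from a proper subgroup. By Clifford's theorem, $\mathbb C^d$ is then isotypic for every normal subgroup of $\Gamma$. In particular, abelian normal subgroups consist of scalars.

Part (i) below is Frobenius' proof of Jordan's theorem, in the form given by M\"uller \cite{Mu}, specialized to primitive groups.

\begin{lemma}\label{prim}
Let $\Gamma\subset GL_d(\mathbb C)$ be a finite primitive group with center $Z$.

(i) We have $|\Gamma:Z|\le 5^{2d^2}$.

(ii) If $p\in\{2,3\}$ and $p\nmid|\Gamma|$, then $|\Gamma:Z|\le p^{4(d-1)}$.
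\end{lemma}

\begin{proof}
(i) We may assume that $\Gamma$ is unitary. Using the operator norm, put $B:=\{g\in\Gamma:\|g-1\|<\frac12\}$. Suppose that $B$ contains a non-scalar element, and choose one, $g$, with $\|g-1\|$ minimal. For $h\in B$,
$$
\|ghg^{-1}h^{-1}-1\|=\|gh-hg\|\le 2\|g-1\|\,\|h-1\|<\|g-1\|,
$$
so $ghg^{-1}=\zeta h$ for a scalar $\zeta$. The eigenvalues of $h$ have positive real part, so taking traces gives $\zeta=1$. Thus $g$ commutes with $B$, which contains all conjugates of $g$. These conjugates therefore generate a non-scalar abelian normal subgroup, a contradiction.

Hence $B\subset Z$, and the open balls of radius $\frac14$ around representatives of $\Gamma/Z$ are disjoint. They lie in a ball of radius $\frac54$ in a real space of dimension $2d^2$, so (i) follows by comparing volumes.

(ii) Consider the subgroups $N\supset Z$ for which $N/Z$ is a minimal normal subgroup of $\Gamma/Z$. Each is nonabelian, with center $Z$. Let $e=e(N)$ be the dimension of the irreducible $N$-module occurring in $\mathbb C^d$, and let $C(N)$ be the centralizer of $N$ in $\Gamma$. We claim that
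\begin{equation}\label{local}
|\Gamma:C(N)|\le p^{4(e-1)}.
\end{equation}

Granting this, take a maximal family $N_1,\dots,N_r$ of distinct, pairwise commuting subgroups of this kind. Then $\bigcap_i C(N_i)=Z$, since otherwise this normal subgroup would contain a further member of the family. An irreducible submodule of $\mathbb C^d$ for $N_1\times\dots\times N_r$ has dimension $\prod_i e(N_i)$. Hence $\sum_i(e(N_i)-1)\le\prod_i e(N_i)-1\le d-1$, and (ii) follows by multiplying the inequalities \eqref{local}.

To prove \eqref{local}, note that $\Gamma/C(N)$ acts on $N/Z$, and that the kernel of this action embeds in $\Hom(N/Z,Z)$. There are two cases.

Suppose that $N/Z$ is an elementary abelian $\ell$-group; here $\ell\ne p$. The commutator is a $\Gamma$-invariant symplectic form on $N/Z$, so $|N/Z|=\ell^{2s}$ for some $s$. An irreducible character of $N$ which is faithful on $Z$ vanishes off $Z$, so $e=\ell^s$. Thus
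$$
|\Gamma:C(N)|\le \ell^{2s}\,|Sp_{2s}(\mathbb F_\ell)|\le \ell^{2s^2+3s}\le\left(\ell^{5/(\ell-1)}\right)^{e-1},
$$
because $2s^2+3s=\sum_{j=0}^{s-1}(4j+5)\le 5\sum_{j=0}^{s-1}\ell^j$. Finally, $\ell^{5/(\ell-1)}$ is at most $3^{5/2}<2^4$ for $\ell\ge 3$, and equals $32<3^4$ for $\ell=2$.

Otherwise, by (C), $p=3$ and $N/Z\cong Sz(q)^t$. The preimages in $N$ of the $t$ factors commute, since the commutator between two of them is a bimultiplicative map from perfect groups to $Z$. So the irreducible $N$-module in $\mathbb C^d$, which is faithful, is a tensor product of $t$ nontrivial projective representations of $Sz(q)$. Hence $e\ge q^t\ge 8^t$. As $\Hom(N/Z,Z)$ is trivial,
$$
|\Gamma:C(N)|\le|\Aut(Sz(q)^t)|\le q^{6t}\,t!\le e^6\,2^{t^2}\le 8^{e-1}2^{e-1}\le 3^{4(e-1)}.\qedhere
$$
\end{proof}

\subsection{An upper bound for irreducible representations}
For an affine group scheme $G$ of finite type over $\kk$, let $b(G)$ be the supremum of the dimensions of its simple modules. Then $b(G_1\times G_2)=b(G_1)b(G_2)$, and $b$ does not increase on passing to a quotient. It does not increase on passing to a closed subgroup $G'$ either, since $\cO(G)\to\cO(G')$ is surjective. If $G'$ is open, then $b(G)\le|G:G'|\,b(G')$, since a simple $G$-module is spanned by $|G:G'|$ translates of a simple $G'$-submodule.

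\begin{proposition}\label{ordinary}
Let $M$ be a $\kk$-vector space of dimension $d\ge 1$, and let $G\subset GL(M)$ be a linearly reductive closed subgroup scheme. Then $b(G)\le p^{2(d-1)}$ if $p=2,3$, and $b(G)\le 5^{d^2}$ for all $p$.
\end{proposition}

\begin{proof}
We use induction on $d$. Suppose first that $G$ permutes the summands of a decomposition $M=M_1\oplus\dots\oplus M_m$, where $m\ge 2$ and $\dim M_i\ge 1$; the permutation action may be trivial. By (B), the image $P$ of $G$ in $S_m$ has order prime to $p$. The kernel of $G\to P$ embeds in the product of its images $G_i\subset GL(M_i)$, which are linearly reductive. Hence
$$
b(G)\le |P|\prod_i b(G_i).
$$
The first bound follows, as $|P|\le p^{2(m-1)}$ by Lemma \ref{perm}. The second follows from $|P|\le m!\le 5^{m(m-1)}$ and $m(m-1)\le d^2-\sum_i(\dim M_i)^2$.

Now suppose that there is no such decomposition. Since $G=G^0\cdot G(\kk)$ permutes the weight spaces of the diagonalizable group $G^0$, the latter acts by scalars. So by (B) the group
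$$
\Gamma:=(\kk^\times G(\kk))\cap SL(M)
$$
is finite of order prime to $p$, and $G\subset\mathbb G_m\cdot\Gamma$. By assumption, $M$ is irreducible for $\Gamma$ and is not induced from a proper subgroup. Representations of groups of order prime to $p$ lift to characteristic zero, compatibly with kernels, direct sums and induction (\cite{Se}, 15.5). Thus $\Gamma$ is isomorphic to a primitive subgroup of $GL_d(\mathbb C)$. Writing $Z$ for its center, we get
$$
b(G)\le b(\mathbb G_m\times\Gamma)=b(\Gamma)\le|\Gamma:Z|^{1/2},
$$
and Lemma \ref{prim} gives both bounds.
\end{proof}

\section{Symmetric tensor categories}

\subsection{An upper bound for simple objects}
The category $\Ver_p$ is the semisimplification of the representation category of $\mathbb Z/p$ over $\kk$. Its simple objects $L_1=\be,L_2,\dots,L_{p-1}$ are the images of the Jordan blocks of sizes $1,\dots,p-1$, and
$$
1\le \FP L_i=\frac{\sin(\pi i/p)}{\sin(\pi/p)}\le i.
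$$
We write an ind-object of $\Ver_p$ as $Y=\bigoplus_i Y_i\otimes L_i$ with vector spaces $Y_i$, and put $Y_-:=\bigoplus_{i\ge 2}Y_i\otimes L_i$.

\begin{theorem}\label{simple}
Let $\D$ be a semisimple symmetric tensor category generated by an object $V\ne 0$. Let $F:\D\to\Ver_p$ be a symmetric tensor functor, and put $d:=\FP F(V)$. Then $\FP F(W)\le K_p(d)$ for every simple object $W\in\D$.
\end{theorem}

\subsection{Theorem \ref{simple} implies Theorem \ref{main}}
This step follows \cite{CEO2}, Section 3. Let $\overline V$ be the image of $V$ in the semisimplification of $\C$ (see \cite{EO}), and let $\D$ be the tensor subcategory it generates. Then $\D$ is semisimple of moderate growth, and $\overline V^{\otimes n}$ has length $d_n(V)$. Take $F$ as in (A), and put $d:=\FP F(\overline V)$. Each simple summand of $\overline V^{\otimes n}$ contributes between $1$ and $K_p(d)$ to $\FP F(\overline V^{\otimes n})=d^n$. Hence
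$$
d^n/K_p(d)\le d_n(V)\le d^n.
$$
Taking $n$-th roots gives $\delta(V)=d$, and Theorem \ref{main} follows.

\subsection{Symmetric algebras in $\Ver_p$}
The following estimate is known (cf.\ \cite{EOV}, Proposition 2.4, and \cite{CEO2}, Section 3). We include its proof.

\begin{lemma}\label{sym}
If $Y\in\Ver_p$ and $Y_1=0$, then $\Sym Y$ has finite length, and $\FP\Sym Y\le 2^{(p-2)\FP Y}$.
\end{lemma}

\begin{proof}
Since $\Sym$ takes direct sums to tensor products, we may assume that $Y=L_r$ with $2\le r\le p-1$. We have $L_r\cong L_{p-1}\otimes L_{p-r}$, where $L_{p-1}$ is an odd line. So for $j<p$
$$
\Sym^jL_r\cong L_{p-1}^{\otimes j}\otimes\wedge^jL_{p-r}.
$$
For such $j$ the functor $\wedge^j$ is given by an idempotent, so it commutes with semisimplification. Thus $\FP\Sym^jL_r\le\binom{p-r}{j}$. In particular, $\Sym^jL_r$ vanishes for $j=p-r+1<p$, and hence for all larger $j$. Summing gives $\FP\Sym L_r\le 2^{p-r}\le 2^{p-2}$.
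\end{proof}

\subsection{Reduction to an ordinary group scheme}
Keep the notation of Theorem \ref{simple}, and put $X:=F(V)$ and $E:=X^*\otimes X$. By Tannakian reconstruction (\cite{D}, Section 8), $G:=\underline{\Aut}_\otimes(F)$ is an affine group scheme in $\Ver_p$. Since $\D$ is semisimple, its coordinate algebra is a direct sum of matrix coalgebras,
\begin{equation}\label{PW}
\cO=\bigoplus_{W\ \mathrm{simple}}F(W)^*\otimes F(W),
\end{equation}
with right translations acting on the second factors. Since $V$ generates $\D$, $G$ is a closed subgroup scheme of $GL(X)$.

A point $g$ of $GL(X)$ over a commutative algebra $A$ is determined by its matrix coefficients $E\to A$. These vanish on $E_-$ exactly when $g=\bigoplus_i g_i\otimes\mathrm{id}_{L_i}$ for matrices $g_i$ over the ordinary algebra $A_1$. Such a $g$ preserves $X\otimes A_1$ and $X\otimes A_-$, so the $g_i$ are invertible over $A_1$. Thus the equations $E_-=0$ cut out the ordinary group $\prod_iGL(X_i)$ in $GL(X)$. Put
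$$
H:=G\cap\prod_iGL(X_i).
$$
This is an ordinary group scheme over $\kk$, and $\cO(H)=\cO/J$, where $J$ is the ideal generated by the image of $E_-$. An action of $H$ on an ind-object $Y$ of $\Ver_p$ is the same as an action on each vector space $Y_i$.

\begin{proposition}\label{reduction}
(i) There is a quotient $R$ of $\Sym E_-$ such that $\cO\cong R\otimes\cO(H)$ as $H$-modules, where $H$ acts by right translations on $\cO$ and $\cO(H)$, and trivially on $R$. If $J=0$, we may take $R=\be$.

(ii) The group scheme $H$ is linearly reductive.

(iii) For every simple $W\in\D$ we have $\FP F(W)\le b(H)\FP R$.
\end{proposition}

\begin{proof}
(i) Since $\cO$ is commutative, multiplication gives surjections of $\cO(H)$-modules
\begin{equation}\label{surj}
\Sym^jE_-\otimes\cO(H)\twoheadrightarrow J^j/J^{j+1},
\end{equation}
and $J^j=0$ for large $j$ by Lemma \ref{sym}. The coaction $\cO\to\cO\otimes\cO(H)$ is an algebra map which sends $J$ into $J\otimes\cO(H)$. So every multiplicity space of $J^j/J^{j+1}$ is an ordinary Hopf module over $\cO(H)$. The fundamental theorem of Hopf modules (\cite{Sw}, Theorem 4.1.1) gives an isomorphism of modules and comodules
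$$
J^j/J^{j+1}\cong R^{(j)}\otimes\cO(H),
$$
with $H$ acting trivially on $R^{(j)}$. Applying $-\otimes_{\cO(H)}\kk$ to \eqref{surj} shows that $R^{(j)}$ is a quotient of $\Sym^jE_-$. As $\cO(H)$ is an injective $H$-module, the finite filtration of $\cO$ by the powers of $J$ splits. Take $R:=\bigoplus_jR^{(j)}$.

(ii) By \eqref{PW}, the trivial module $\kk$ is a direct summand of the $H$-module $\cO_1$, which is injective by (i). So $\kk$ is injective, and $\Ext^1_H(U,U')=\Ext^1_H(U\otimes U'^*,\kk)=0$ for all finite dimensional $H$-modules $U,U'$.

(iii) Choose a simple $H$-module $U$ for which the multiplicity object $Y:=\Hom_H(U,F(W))\in\Ver_p$ is nonzero. Computing $\Hom_H(U,\cO)$ from \eqref{PW} and from (i), we obtain
$$
F(W)^*\otimes Y\subset\Hom_H(U,\cO)\cong R\otimes U^*.
$$
Now take Frobenius--Perron dimensions and use $\FP Y\ge 1$.
\end{proof}

\subsection{Proof of Theorem \ref{simple} for $p=2,3$}
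Here $\Ver_p$ is the category of vector spaces if $p=2$, and of supervector spaces if $p=3$, so $d=\sum_i\dim X_i$. We have $J=0$. For $p=2$ this is because $E_-=0$. For $p=3$ the Hopf superalgebra $\cO$ is cosemisimple by \eqref{PW}, hence purely even by (B), so the odd object $E_-$ maps to zero. Since $H\subset GL(\bigoplus_iX_i)$, Propositions \ref{reduction} and \ref{ordinary} give
$$
\FP F(W)\le b(H)\le p^{2(d-1)}.
$$

\subsection{Proof of Theorem \ref{simple} for $p\ge 5$}
The group $H$ embeds in the product of its images in the groups $GL(X_i)$, and these images are linearly reductive. So Proposition \ref{ordinary} gives
$$
b(H)\le 5^{\sum_i(\dim X_i)^2}=5^{\dim E_1}\le 2^{(p-2)\dim E_1}.
$$
By Lemma \ref{sym}, $\FP R\le 2^{(p-2)\FP E_-}$. Since $\dim E_1+\FP E_-=d^2$, Proposition \ref{reduction}(iii) yields
$$
\FP F(W)\le 2^{(p-2)d^2}.
$$
This proves Theorem \ref{simple}, and with it Theorem \ref{main}.\qed

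\end{document}
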